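\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Transcendence of the dilatation]{Transcendence of the dilatation over every linear representation of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\numberwithin{thm}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
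\DeclareMathOperator{\Sym}{Sym}

\keywords{Mapping class groups, braid groups, pseudo-Anosov dilatations, linear representations, measured laminations}

\begin{document}
\begin{abstract}
We show that no finite-dimensional representation of the mapping class group, faithful or not, computes pseudo-Anosov dilatations algebraically. For a surface of complexity at least two and any representation $\rho$, there is no nontrivial polynomial relation between the matrix $\rho(\psi)$ and the dilatation of $\psi$. In fact the entire minimal polynomial of the dilatation is algebraically independent of $\rho(\psi)$. We prove Galois-theoretic and metric versions of this statement. The results hold for every subgroup with full limit set, and in particular for finite index subgroups, Torelli groups and braid groups. The proof shows that the walls of the piecewise linear action on measured laminations generate a Zariski dense symplectic group which no representation can detect.
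\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, motivation and statement of results}

Let $\Sigma=\Sigma_{g,n}$ be a connected orientable surface of genus $g$ with $n$ punctures, and let $\Mod(\Sigma)$ be its mapping class group. The {\bf complexity} of $\Sigma$ is $d=3g-3+n$. The basic invariant of a pseudo-Anosov class $\psi$ is its {\bf dilatation} $K_\psi>1$, an algebraic integer of degree at most $2d$. Its logarithm is both the entropy of $\psi$ and the translation length of $\psi$ on Teichm\"uller space.

On the torus, $K_\psi$ is the spectral radius of the action of $\psi$ on homology. On any surface $K_\psi$ is the spectral radius of a train track matrix, but the train track depends on $\psi$, and these matrices do not form a representation. Much work has gone into recovering $K_\psi$ from actual representations.

The Burau representation and the Lawrence--Krammer--Bigelow representations give lower bounds for the dilatation of a braid (\cite{BB}, \cite{Ka}). Koberda \cite{Ko} showed that the homology of the finite covers of $\Sigma$ determines the Nielsen--Thurston type of a mapping class, and raised the problem of locating the dilatation in these representations. Hadari \cite{H2} and Liu \cite{Li} proved that a pseudo-Anosov class has spectral radius greater than one on the homology of some finite cover. On the other hand, McMullen \cite{Mc} proved that these spectral radii can stay bounded away from $K_\psi$. Andersen, Masbaum and Ueno \cite{AMU} recovered dilatations on the four-holed sphere as limits of eigenvalues in quantum representations.

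Each of these results concerns a particular family of representations. We consider the problem for all representations at once.

\begin{quest}\label{q:main}
Is there a finite-dimensional representation $\rho$ of $\Mod(\Sigma)$, or of a finite index subgroup, such that a power of $K_\psi$ is always an eigenvalue of $\rho(\psi)$? Is there at least one for which $K_\psi$ is an algebraic function of the entries of $\rho(\psi)$?
\end{quest}

A representation with infinite kernel cannot work, since the kernel contains pseudo-Anosov classes \cite{I}. So the answer would be negative if every representation had infinite kernel. However, braid groups and the closed genus two mapping class group are linear (\cite{Big}, \cite{Kr}, \cite{BiBu}), and in higher genus linearity is unknown. When $\rho$ is faithful, the matrix $\rho(\psi)$ does determine $K_\psi$.

We do not settle the linearity problem. We answer Question \ref{q:main} unconditionally, by showing that with respect to dilatations every representation behaves as though it had a large kernel.

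Assume from now on that $d\geq 2$. Let $G$ be a group equipped with a homomorphism to $\Mod(\Sigma)$, not necessarily injective. We call an element of $G$ pseudo-Anosov if its image is. We say that $G$ is {\bf full} if the attracting laminations of its pseudo-Anosov elements are dense in the sphere $\PML$ of projective measured laminations.

Finite index subgroups and infinite normal subgroups of $\Mod(\Sigma)$ are full. This includes the Torelli group and the terms of the Johnson filtration of a closed surface. Central extensions of $\Mod(\Sigma)$ are full, and so is the braid group $B_m$ for $m\geq4$, acting on $\Sigma_{0,m+1}$.

For a representation $\rho:G\to\GL_N(\bC)$, we write $G_\rho$ for the Zariski closure of its image. We do not assume that $\rho$ extends to $\Mod(\Sigma)$. Let $\cR_d\cong\bC^d$ be the space of monic palindromic polynomials of degree $2d$, and let $P_\psi$ be the minimal polynomial of $K_\psi$ over $\bQ$. Our main result is:

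\begin{thm}\label{t:main}
Let $G$ be full and let $\rho:G\to\GL_N(\bC)$ be any representation. As $\psi$ ranges over the pseudo-Anosov elements of $G$:
\begin{enumerate}
\item The pairs $(\rho(\psi),K_\psi)$ are Zariski dense in $G_\rho\times\bC$.
\item The pairs $(\rho(\psi),P_\psi)$ with $P_\psi\in\cR_d$ are Zariski dense in $G_\rho\times\cR_d$.
\end{enumerate}
\end{thm}

Part (1) says that if a polynomial $F$ satisfies $F(\rho(\psi),K_\psi)=0$ for all pseudo-Anosov $\psi$, then $F(\rho(g),y)=0$ for all $g\in G$ and all $y\in\bC$. Part (2) says that the dilatation and its Galois conjugates carry $d$ parameters which are independent of the representation. This is the largest possible number.

There is an arithmetic counterpart. The Galois group of a separable palindromic polynomial of degree $2d$ is contained in the {\bf hyperoctahedral group} $(\bZ/2\bZ)^d\rtimes S_d$, which consists of the permutations of the roots that commute with inversion.

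\begin{thm}\label{t:galois}
Let $G$ be full, let $R\subset\bC$ be a finitely generated ring, and let $\rho:G\to\GL_N(R)$ be a representation. For $\psi\in G$, let $L_\psi$ be the field generated by $R$ and the eigenvalues of $\rho(\psi)$. There is a pseudo-Anosov $\psi\in G$ such that $P_\psi\in\cR_d$ and the Galois group of $P_\psi$ over $L_\psi$ is the whole hyperoctahedral group. In particular, no nonzero power of $K_\psi$ lies in $L_\psi$.
\end{thm}

If $G$ is finitely generated then every complex representation is defined over such a ring.

The third theorem rules out formulas which need not be algebraic, such as products of real powers of the moduli of the eigenvalues. By a {\bf spectral length} on $\GL_N(\bC)$ we mean a function
\[
\ell(A)=F(\log|\mu_1|,\ldots,\log|\mu_N|),
\]
where $\mu_1,\ldots,\mu_N$ are the eigenvalues of $A$ in order of decreasing modulus, and $F$ is continuous and positively homogeneous of degree one.

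\begin{thm}\label{t:length}
Let $G$ be full, let $\rho:G\to\GL_N(\bC)$ be a representation, and let $\ell$ be a spectral length. Then $\ell(\rho(\psi))\neq\log K_\psi$ for some pseudo-Anosov $\psi\in G$.
\end{thm}

We obtain the following geometric consequences.

\begin{cor}\label{c:geom}
Let $G$ be full and let $\rho:G\to\GL_N(\bC)$ be a representation.
\begin{enumerate}
\item Give $\GL_N(\bC)/U(N)$ any invariant Finsler metric. No $\rho$-equivariant map from Teichm\"uller space to this space preserves distances up to a bounded additive error.
\item There is no holomorphic action of $G$ on a compact K\"ahler manifold in which every pseudo-Anosov $\psi$ has entropy $c\log K_\psi$, for a constant $c>0$.
\item For any essential nonperipheral simple closed curves $a$ and $b$, the pairs $(\rho(g),i(a,gb))$ with $g\in G$ are Zariski dense in $G_\rho\times\bC$. Here $i$ is the geometric intersection number.
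\end{enumerate}
\end{cor}

Part (2) should be contrasted with Hadari's theorem \cite{H1} that the algebraic entropy of the action on the $SL_2(\bC)$ character variety does recover the dilatation.

All of these statements come from one structural result. Fix a small linear chart $U$ in the space of measured laminations. A {\bf germ} is a pair $(g,D)$, where $g\in G$ maps some open subset of $U$ into $U$ by the matrix $D$. The matrix $D$ is integral and preserves Thurston's symplectic form, whose isometry group we denote by $\Sp$. Let $\Gamma<G\times\Sp(\bZ)$ be the group generated by all germs, and define the {\bf hidden group}
\[
\Theta=\{D\in\Sp(\bZ)\mid (1,D)\in\Gamma\}.
\]

\begin{thm}\label{t:hidden}
If $G$ is full, then the hidden group is Zariski dense in $\Sp$.
\end{thm}

The hidden group lies over the identity of $G$, so no representation of $G$ can detect it. It plays the role of the missing kernel.

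The idea of the proof is as follows. Each wall along which a mapping class fails to be linear contributes a transvection to $\Theta$. If there were too few of these transvections, we could develop the sphere $\PML$ equivariantly onto a sphere with a linear action. A linear action commutes with the antipodal map, and this is incompatible with pseudo-Anosov dynamics. To pass from $\Theta$ to dilatations, we show that $\Gamma$ is generated by a semigroup of germs which contract $U$.

\section{Acknowledgements}

The problem comes from Koberda's paper \cite{Ko}, and the closest earlier result is McMullen's theorem on finite covers \cite{Mc}. The piecewise linear and symplectic structures on measured laminations are due to Thurston (see \cite{PH}), and the resulting characteristic polynomials are studied in \cite{BBK}. The existence of dilatations of degree $2d$ in $\Mod(\Sigma)$ is due to Strenner \cite{St}.

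The Zariski density of groups generated by train track matrices is known from work on Rauzy--Veech groups (\cite{AMY}, \cite{GR}, \cite{BDGGS}). We do not use that work. The point of Theorem \ref{t:hidden} is that density holds over the identity element, and that it holds for every full group.

The developing map is the usual one of Ehresmann and Thurston. The criterion for transvections to generate a dense subgroup is classical (cf.\ \cite[\S4.4]{De}). The method of forcing a large Galois group by prescribing Frobenius classes is used in \cite{PR} and \cite{Ri}.

\section{Generalities on measured laminations and full groups}\label{s:gen}

Let $\ML$ be the space of nonzero compactly supported measured laminations on $\Sigma$. It is homeomorphic to $\bR^{2d}\setminus\{0\}$, and its space of rays $\PML$ is a sphere of dimension $2d-1$. Since $d\geq2$, both spaces are simply connected. A {\bf cone} is a subset of $\ML$ which is invariant under scaling, and we identify cones with subsets of $\PML$. A {\bf curve} is an isotopy class of essential nonperipheral simple closed curves.

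Fix a complete train track $\tau$. The positive measures on $\tau$ form an open cone $U_\tau\subset\ML$, which is also an open cone in the vector space of solutions to the switch conditions. We identify this vector space with $\bR^{2d}$ so that the integral solutions form $\bZ^{2d}$. It carries Thurston's form $\omega$, which is rational, alternating and nondegenerate. We write $\Sp$ for the algebraic group preserving $\omega$, and $\Sp(\bZ)=\Sp\cap\GL_{2d}(\bZ)$.

We will use four standard facts. The first two can be found in \cite[Chapters 2 and 3]{PH}, and the last two in \cite{FLP} and \cite{I}.

\begin{enumerate}
\item[(F1)] Let $g\in\Mod(\Sigma)$. Each point of $U_\tau\cap g^{-1}U_\tau$ has a convex conical neighborhood which is cut by finitely many linear hyperplanes into chambers, on each of which $g$ agrees with an element of $\Sp(\bZ)$. For each curve $c$, the function $i(c,\cdot)$ is piecewise linear on $U_\tau$ in the same sense.

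\item[(F2)] There is a nonempty open cone $U^*\subset\ML$ such that $i(c,\cdot)$ is linear on all of $U_\tau$ for every curve $c\in U^*$. One takes for $U^*$ the interior of the set of laminations carried by the dual bigon track of $\tau$. A curve in $U^*$ hits $\tau$ efficiently, so its intersection number with a measure on $\tau$ is the sum of the weights which it crosses.

\item[(F3)] There are curves $c_1,\ldots,c_r$ such that the functions $i(c_j,\cdot)$ separate the points of $\ML$.

\item[(F4)] A pseudo-Anosov class $\psi$ fixes exactly two rays $\psi^+$ and $\psi^-$, and scales them by $K_\psi$ and $K_\psi^{-1}$ respectively. Both have positive intersection number with every curve. The iterates of $\psi$ converge to $\psi^+$ uniformly on compact subsets of $\PML\setminus\{\psi^-\}$. The fixed sets of two pseudo-Anosov classes are equal or disjoint.
\end{enumerate}

\begin{lemma}\label{l:minimal}
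A full group $G$ acts minimally on $\PML$. Every finite index subgroup of $G$ is full, as is every normal subgroup with infinite image in $\Mod(\Sigma)$. In particular $[G,G]$ is full.
\end{lemma}
\begin{proof}
The closure of the orbit of $\lambda\in\PML$ contains $\psi^+$ whenever $\psi^-\neq\lambda$. By (F4) this accounts for all attracting rays with at most one exception, so the orbit is dense.

A finite index subgroup contains a power of each element, so it is full. An infinite normal subgroup of an irreducible subgroup of $\Mod(\Sigma)$ contains a pseudo-Anosov class \cite[Chapter 7]{I}. The attracting rays of the $G$-conjugates of this class are dense, by minimality. Finally, the image of $G$ contains two pseudo-Anosov classes with disjoint fixed sets. It therefore contains a nonabelian free group, and so $[G,G]$ has infinite image.
\end{proof}

We now fix the chart $U$, independently of $G$. Let $U$ be the cone over a small open ball, chosen so that:
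\begin{itemize}
\item its closure $\overline U$ in $\ML$ lies in $U_\tau$ and in an open half-space of $\bR^{2d}$;
\item each function $i(c_j,\cdot)$ from (F3) is linear on $U$;
\item $U^*$ is not contained in $\overline U$.
\end{itemize}
The linear forms $i(c_j,\cdot)$ separate the points of the open set $U$, so they span the dual of $\bR^{2d}$. Thus a map $h:U\to U$ is the restriction of a linear map as soon as every function $\lambda\mapsto i(c_j,h\lambda)$ is linear on $U$.

\section{Encoding mapping classes by linear germs}\label{s:germs}

For the rest of the paper $G$ is a full group. To be precise, a germ is a pair $(g,D)\in G\times\Sp(\bZ)$ for which there is a nonempty open cone $V\subset U$ such that $gV\subset U$ and $g=D$ on $V$. One element $g$ may belong to many germs. The groups $\Gamma$ and $\Theta$ are as in the introduction.

A {\bf contraction} is a germ $(g,D)$ such that $g\overline U\subset U$ and $g=D$ on all of $\overline U$. The contractions form a semigroup $\cS\subset\Gamma$. We first show that there are many of them.

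\begin{lemma}\label{l:contract}
For every nonempty open cone $V\subset U$ there is a contraction $(h,D)$ with $h\overline U\subset V$.
\end{lemma}
\begin{proof}
Since $G$ is full, there are pseudo-Anosov elements $\phi,\psi\in G$ with $\phi^+\in V$, with $\psi^-\in U^*\setminus\overline U$, and with $\psi^-\neq\phi^\pm$. By (F4) we have $\psi^+\neq\phi^-$. Let $h=\phi^m\psi^m$ with $m$ large.

The sets $\psi^m\overline U$ converge to $\psi^+$, and $\phi^m$ converges to $\phi^+$ uniformly near $\psi^+$. Hence $h\overline U\subset V$. Similarly $\phi^{-m}c_j$ converges to $\phi^-$, and $\psi^{-m}$ converges to $\psi^-$ uniformly near $\phi^-$. Hence $h^{-1}c_j\in U^*$ for every $j$.

By (F2), each function
\[
\lambda\mapsto i(c_j,h\lambda)=i(h^{-1}c_j,\lambda)
\]
is linear on $U$. Thus $h$ is linear on $U$, and on $\overline U$ by continuity. Its matrix lies in $\Sp(\bZ)$ by (F1).
\end{proof}

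\begin{lemma}\label{l:generate}
The semigroup $\cS$ generates $\Gamma$ as a group, and the projection $\Gamma\to G$ is surjective.
\end{lemma}
\begin{proof}
Let $(g,D)$ be a germ, defined on $V$. Choose a contraction $(h,E)$ with $h\overline U\subset V$. Then $(gh,DE)$ is also a contraction, and $(g,D)=(gh,DE)(h,E)^{-1}$.

Let $G_0$ be the image of $\Gamma$ in $G$. By (F1), it contains every $g$ for which $gU\cap U\neq\emptyset$. The open sets $gG_0U$ corresponding to distinct cosets $gG_0$ are therefore disjoint. They cover $\PML$ by minimality. Since $\PML$ is connected, there is only one coset.
\end{proof}

If $(\psi,D)$ is a contraction, then $D$ maps a closed, properly convex cone into its interior. By Birkhoff's form of the Perron--Frobenius theorem \cite{Bir}, $D$ has a simple positive eigenvalue which is strictly larger in modulus than all the others. Its eigenray lies in $\psi\overline U$. We call these the {\bf leading eigenvalue} and the {\bf leading ray}. The leading eigenvalue is greater than one because $\det D=1$.

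\begin{lemma}\label{l:pa}
Let $(\psi,D)$ be a contraction such that no eigenvalue of $D$ is a root of unity. Then $\psi$ is pseudo-Anosov, and $K_\psi$ is the leading eigenvalue of $D$.
\end{lemma}
\begin{proof}
Let $\xi$ be the leading ray. If $\psi$ is not pseudo-Anosov, then a power $\psi^m$ with $m>0$ fixes a curve $c$. Consider the linear forms which agree with $i(c,\cdot)$ on some open cone having $\xi$ in its closure. By (F1) they form a finite nonempty set $\mathcal L$. None of them is zero, since $i(c,\cdot)$ is positive on the dense set of attracting rays.

We have $i(c,D^m\lambda)=i(c,\lambda)$ for $\lambda\in U$, and $D^m$ fixes the ray $\xi$. It follows that precomposition with $D^m$ permutes $\mathcal L$. Some positive power of $D$ then fixes a nonzero linear form, contrary to the hypothesis.

Thus $\psi$ is pseudo-Anosov. It expands $\xi$ by the leading eigenvalue, which is therefore $K_\psi$ by (F4).
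\end{proof}

Only finitely many roots of unity have degree at most $2d$. The hypothesis of Lemma \ref{l:pa} thus holds whenever $D$ lies in a certain nonempty Zariski open subset of $\Sp$.

\section{Walls, transvections and the density of the hidden group}\label{s:hidden}

A {\bf transvection} along a nonzero vector $v\in\bR^{2d}$ is a map of the form
\[
x\mapsto x+a\,\omega(x,v)v,\qquad a\neq0.
\]
A nontrivial symplectic map $T$ which fixes a hyperplane pointwise is a transvection, because the image of $T-1$ is the $\omega$-orthogonal complement of its kernel.

Let $\cV$ be the set of vectors along which $\Theta$ contains a transvection, and let $W$ be the span of $\cV$. If $(g,D)\in\Gamma$ then $D$ normalizes $\Theta$, so $D$ preserves both $\cV$ and $W$. The following lemma is the main step.

\begin{lemma}\label{l:span}
$W=\bR^{2d}$.
\end{lemma}
\begin{proof}
Suppose that $E=\bR^{2d}/W$ is nonzero, and let $\pi:\bR^{2d}\to E$ be the projection.

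{\it Step 1: modulo $W$, the action is locally linear.} Let $g\in G$ and $\lambda\in U\cap g^{-1}U$. We claim that there is a $B\in\GL(E)$ such that $\pi\circ g=B\circ\pi$ near $\lambda$.

Take a neighborhood of $\lambda$ in $U\cap g^{-1}U$ as in (F1). Let $D_1$ and $D_2$ be the matrices of $g$ on two chambers which share a face of codimension one. By continuity they agree on the hyperplane spanned by that face. Both $(g,D_1)$ and $(g,D_2)$ are germs, so $T=D_2^{-1}D_1$ lies in $\Theta$. It is either trivial or a transvection, and in both cases the image of $T-1$ lies in $W$. The image of $D_1-D_2=D_2(T-1)$ therefore lies in $D_2W=W$, which means that $\pi D_1=\pi D_2$.

Any two chambers in the neighborhood are joined by a chain of adjacent chambers. Hence $\pi\circ g=\pi\circ D_1$ on the entire neighborhood. Since $D_1$ preserves $W$, the claim follows.

{\it Step 2: a developing map.} Call a map from an open subset of $\ML$ to $E$ {\bf admissible} if near each point $\lambda$ it has the form $B\circ\pi\circ g$, where $B\in\GL(E)$, $g\in G$ and $g\lambda\in U$. Admissible maps are continuous and open. They exist near every point, by minimality.

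By Step 1, two admissible maps defined near a point differ there by an element of $\GL(E)$. This element is unique because the maps are open. The stalks of the sheaf of admissible maps therefore form a covering space of $\ML$, and $\GL(E)$ acts simply transitively on its fibers.

Since $\ML$ is simply connected, there is an admissible map $f:\ML\to E$, unique up to $\GL(E)$. For $g\in G$ the map $f\circ g$ is again admissible. We obtain a homomorphism $\alpha:G\to\GL(E)$ such that
\[
f(g\lambda)=\alpha(g)f(\lambda).
\]
We also have $f(s\lambda)=sf(\lambda)$ for $s>0$, because $s^{-1}f(s\lambda)$ is locally constant in $s$.

{\it Step 3: the contradiction.} The zero set of $f$ is a closed $G$-invariant cone. It is not all of $\ML$, so it is empty by minimality. Let $\psi\in G$ be pseudo-Anosov. If $\dim E=1$, then evaluating $f$ on $\psi^+$ and $\psi^-$ shows that the scalar $\alpha(\psi)$ equals both $K_\psi$ and $K_\psi^{-1}$. This is impossible.

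If $\dim E\geq2$, then $f$ induces an equivariant map $\bar f$ from $\PML$ to the connected sphere $S(E)$ of rays in $E$. The image is open and compact, so $\bar f$ is onto. By (F4), every point of $S(E)$ other than $\bar f(\psi^-)$ converges to $\bar f(\psi^+)$ under iteration of $\alpha(\psi)$. Choose two antipodal points, neither of which is $\bar f(\psi^-)$. They remain antipodal under every power of the linear map $\alpha(\psi)$, so they cannot converge to the same point. This is a contradiction.
\end{proof}

Make $\cV$ into a graph by joining $v$ and $w$ whenever $\omega(v,w)\neq0$.

\begin{lemma}\label{l:connected}
The graph $\cV$ is connected.
\end{lemma}
\begin{proof}
The components of $\cV$ span mutually orthogonal subspaces whose sum is $\bR^{2d}$. A vector which lies in one of them and in the sum of the others is orthogonal to everything, and hence is zero. So there are finitely many of these subspaces, and $\bR^{2d}=W_1\oplus\cdots\oplus W_k$.

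The matrix $D$ of a contraction permutes the $W_j$, so a power of $D$ preserves each of them. The leading eigenvalue of this power is simple. The leading ray therefore lies in one of the $W_j$. By Lemma \ref{l:contract}, the leading rays of contractions are dense in $U$. Thus $U\subset W_1\cup\cdots\cup W_k$, which forces $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hidden}]
Identify the Lie algebra of $\Sp(\bR)$ with $\Sym^2\bR^{2d}$, and let $\mathfrak h$ be the Lie algebra of the Zariski closure of $\Theta$. The Zariski closure of the group generated by a transvection along $v$ has Lie algebra spanned by $v^2$. Thus $v^2\in\mathfrak h$ for all $v\in\cV$.

Let $W'$ be maximal among the subspaces which are spanned by elements of $\cV$ and satisfy $\Sym^2W'\subset\mathfrak h$. It is nonzero. Suppose that $W'\neq\bR^{2d}$. By Lemmas \ref{l:span} and \ref{l:connected}, there is a $v\in\cV\setminus W'$ which is not orthogonal to $W'$.

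If $w\in W'$ and $\omega(v,w)\neq0$, then the bracket $[v^2,w^2]$ is a nonzero multiple of $vw$. Such vectors $w$ span $W'$. Hence $\Sym^2(W'+\bR v)\subset\mathfrak h$, contradicting maximality. So $\mathfrak h$ is the entire Lie algebra, and $\Theta$ is dense because $\Sp$ is connected.
\end{proof}

The proof shows that finitely many transvections in $\Theta$ already generate a dense subgroup. The strong approximation theorem \cite{MVW} says that a finitely generated Zariski dense subgroup of $\Sp(\bZ)$ surjects onto $\Sp(\bZ/m\bZ)$ for every $m$ prime to some fixed integer $m_0$. We fix such an $m_0$ for $\Theta$. We enlarge it so that it is even and so that $\omega$ is integral and nondegenerate at every prime not dividing $m_0$.

\begin{prop}\label{p:product}
Let $\rho:G\to\GL_N(\bC)$ be a representation and let $m\geq1$ be prime to $m_0$. The triples
\[
(\rho(g),\,D,\,D\bmod m),\qquad (g,D)\in\cS,
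\]
are Zariski dense in $G_\rho\times\Sp(\bC)\times\Sp(\bZ/m\bZ)$.
\end{prop}
\begin{proof}
The Zariski closure $H$ of these triples is a closed subsemigroup of an algebraic group, and hence a subgroup. By Lemma \ref{l:generate}, it contains the triples coming from all of $\Gamma$, and in particular those coming from $\Theta$.

The kernel of reduction modulo $m$ has finite index in $\Theta$, so it is still dense in $\Sp$. Thus $H$ contains $1\times\Sp(\bC)\times1$. By the choice of $m_0$, it then contains $1\times\Sp(\bC)\times\Sp(\bZ/m\bZ)$. Since $\Gamma\to G$ is onto, $H$ contains $\rho(G)\times1\times1$ as well.
\end{proof}

\section{Comparing representations with $K_\psi$}\label{s:proofs}

We need an elementary fact about finite symplectic groups.

\begin{lemma}\label{l:frob}
Let $C$ be a conjugacy class of the hyperoctahedral group. For every sufficiently large prime $p$, some element of $\Sp(\bF_p)$ has a separable characteristic polynomial on whose roots Frobenius acts by an element of $C$. In particular, some element of $\Sp(\bF_p)$ has an irreducible characteristic polynomial.
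\end{lemma}
\begin{proof}
The class $C$ is given by a partition of $d$ into positive and negative cycles. For a positive cycle of length $k$, take $u\in\bF_{p^k}^\times$ and let $(u,u^{-1})$ act diagonally on $\bF_{p^k}^2$. For a negative cycle of length $k$, take $u\in\bF_{p^{2k}}$ with $u^{p^k+1}=1$ and let it act by multiplication on $\bF_{p^{2k}}$.

Each of these maps preserves a nondegenerate alternating form over $\bF_p$. Their direct sum is therefore conjugate to an element of $\Sp(\bF_p)$. The proportion of choices for which two eigenvalues coincide tends to zero as $p$ grows. When the eigenvalues are distinct, Frobenius acts with the prescribed cycles. For the last statement, use a single negative cycle of length $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose a large prime $p\nmid m_0$ and an element $D_0\in\Sp(\bF_p)$ with irreducible characteristic polynomial. By Proposition \ref{p:product}, the pairs $(\rho(\psi),D)$ with $(\psi,D)\in\cS$ and $D\equiv D_0\pmod p$ are dense in $G_\rho\times\Sp(\bC)$. They remain dense if we discard those for which $D$ has a root of unity as an eigenvalue.

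For each remaining pair, Lemma \ref{l:pa} shows that $\psi$ is pseudo-Anosov and that $K_\psi$ is an eigenvalue of $D$. The characteristic polynomial of $D$ is irreducible over $\bQ$, so it equals $P_\psi$. Since the characteristic polynomial map $\Sp(\bC)\to\cR_d$ is onto, this proves (2).

For (1), suppose that a polynomial $F(X,y)$ vanishes at all the pairs $(\rho(\psi),K_\psi)$. The expression
\[
\Phi(X,P)=\prod_{P(y)=0}F(X,y),
\]
in which roots are counted with multiplicity, is a polynomial function on $G_\rho\times\cR_d$. It vanishes at each pair in (2), so it vanishes identically. If $F(X,\cdot)$ were nonzero for some $X\in G_\rho$, we could choose $P\in\cR_d$ having no root in common with it, and then $\Phi(X,P)\neq0$. So $F$ vanishes on $G_\rho\times\bC$.
\end{proof}

For the arithmetic theorem we use the embedding theorem of Cassels \cite{Ca}: a finitely generated subring of $\bC$ embeds in the $p$-adic integers $\bZ_p$ for infinitely many primes $p$.

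\begin{proof}[Proof of Theorem \ref{t:galois}]
Choose $g_0\in G$ so that the number $e$ of distinct eigenvalues of $\rho(g_0)$ is as large as possible. Enlarging $R$ only strengthens the conclusion. We may thus assume that $R$ contains these eigenvalues and the inverses of their differences.

Let $C_1,\ldots,C_s$ be the conjugacy classes of the hyperoctahedral group. Choose distinct large primes $p_1,\ldots,p_s$ not dividing $m_0$, together with embeddings $R\to\bZ_{p_j}$. Let $D_j\in\Sp(\bF_{p_j})$ be given by Lemma \ref{l:frob} for the class $C_j$.

Reducing $\rho$ at these primes gives a homomorphism from $G$ to a finite group, which we may regard as a complex representation with finite image. Apply Proposition \ref{p:product} to this representation, with $m=p_1\cdots p_s$. We obtain a contraction $(\psi,D)$ satisfying the hypothesis of Lemma \ref{l:pa}, such that
\[
\rho(\psi)\equiv\rho(g_0)\quad\text{and}\quad D\equiv D_j\pmod{p_j}\qquad\text{for all } j.
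\]

Let $Q$ be the monic polynomial whose roots are the distinct eigenvalues of $\rho(\psi)$. It has coefficients in the fraction field of $R$, and its degree is at most $e$. Under the $j^{th}$ embedding its coefficients lie in $\bZ_{p_j}$, since they are integral over $R$. The reduction of $Q$ has the same roots as the reduction of the characteristic polynomial of $\rho(g_0)$, namely $e$ distinct elements of $\bF_{p_j}$. Hence $Q$ has degree $e$, and it splits over $\bQ_{p_j}$ by Hensel's lemma. The embedding of $R$ therefore extends to an embedding $L_\psi\to\bQ_{p_j}$.

Let $P$ be the characteristic polynomial of $D$. By the previous paragraph, the Galois group of $P$ over $L_\psi$ contains a copy of its Galois group over $\bQ_{p_j}$. The reduction of $P$ is separable, so this local group is generated by a Frobenius element, which lies in $C_j$. A subgroup of a finite group which meets every conjugacy class is the whole group. Thus the Galois group of $P$ over $L_\psi$ is hyperoctahedral.

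In particular $P$ is irreducible, and $P=P_\psi$ by Lemma \ref{l:pa}. Some element of the Galois group sends $K_\psi$ to $K_\psi^{-1}$, so no nonzero power of $K_\psi$ lies in $L_\psi$.
\end{proof}

For the metric theorem we use two results of Benoist \cite[\S1.2 and \S4]{Ben}. Let $H$ be a connected semisimple real algebraic group with closed Weyl chamber $\mathfrak a^+_H$, and let $\Lambda\subset H(\bR)$ be a Zariski dense subsemigroup. Recall that the {\bf Jordan projection} of an element is the point of $\mathfrak a^+_H$ conjugate to the logarithm of its hyperbolic part.
\begin{enumerate}
\item[(B1)] The smallest closed cone containing the Jordan projections of the elements of $\Lambda$ has nonempty interior.
\item[(B2)] If an open cone in $\mathfrak a_H^+$ contains the Jordan projection of some element of $\Lambda$, then the elements of $\Lambda$ which project into that cone are Zariski dense in $H$.
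\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:length}]
Passing to the semisimplification of $\rho$ does not change eigenvalues. We may thus assume that the Zariski closure of $\rho(G)$ in $\GL_{2N}(\bR)$ is reductive. By Lemma \ref{l:minimal}, we may replace $G$ by a finite index subgroup and then by the commutator subgroup of that subgroup. After doing so, the Zariski closure is a connected semisimple group $L$, possibly trivial.

Apply Proposition \ref{p:product} to $\rho$, viewed as a representation by real matrices of size $2N$. We see that
\[
\Lambda=\{(\rho(g),D)\mid (g,D)\in\cS\}
\]
is a Zariski dense subsemigroup of $L\times\Sp$.

Write the Jordan projection of $(\rho(g),D)$ as $(x,y)\in\mathfrak a_L^+\times\mathfrak a_{\Sp}^+$. The largest coordinate $y_1$ of $y$ is the logarithm of the leading eigenvalue of $D$. We have $\ell(\rho(g))=F_L(x)$ for a continuous homogeneous function $F_L$. The equation $y_1=F_L(x)$ defines a closed cone $Z$ with empty interior.

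By (B1), some element of $\Lambda$ projects outside $Z$. By (B2), such elements are Zariski dense. One of them, say $(\rho(\psi),D)$, therefore satisfies the hypothesis of Lemma \ref{l:pa}. Then $\psi$ is pseudo-Anosov and
\[
\log K_\psi=y_1\neq F_L(x)=\ell(\rho(\psi)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:geom}]
A map as in (1) would preserve stable translation lengths. The stable translation length of $\psi$ on Teichm\"uller space is $\log K_\psi$. For an invariant Finsler metric, the stable translation length of a matrix is a norm of its Jordan projection, which is a spectral length. So (1) follows from Theorem \ref{t:length}.

By the theorems of Gromov and Yomdin (\cite{Gr}, \cite{Yo}), the entropy of an automorphism of a compact K\"ahler manifold is the logarithm of its spectral radius on cohomology. So (2) follows from Theorem \ref{t:length}, applied to the action on cohomology.

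For (3), use minimality to choose $h\in G$ with $hb\in U$. Choose a nonempty open cone $V\subset U$ on which $i(a,\cdot)$ is a nonzero linear form $\eta$, and a contraction $(g_0,D_0)$ with $g_0\overline U\subset V$. For every contraction $(g,D)$ we have
\[
i(a,g_0gh\,b)=\eta\big(D_0D(hb)\big).
\]
The group $\Sp(\bC)$ is transitive on nonzero vectors, so the morphism
\[
G_\rho\times\Sp(\bC)\to G_\rho\times\bC,\qquad (X,D)\mapsto\big(\rho(g_0)X\rho(h),\ \eta(D_0D(hb))\big)
\]
is onto. The claim now follows from Proposition \ref{p:product}.
\end{proof}

\section{Questions and examples}\label{s:examples}

Neither hypothesis in our theorems can be omitted. When $d=1$, the mapping class group acts on $\ML$ through $PSL_2(\bZ)$, and $K_\psi^2$ is an eigenvalue of the adjoint representation. In this case $\ML$ is the quotient of $\bR^2\setminus\{0\}$ by $\pm1$. It is not simply connected, and Step 2 in the proof of Lemma \ref{l:span} fails.

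In higher complexity, Thurston's construction \cite{Th} gives free groups generated by two multitwists whose dilatations are computed by a representation into $PSL_2(\bR)$. These groups are not full, since their limit sets lie in a circle. It also matters that $G$ is a group. Penner's construction \cite{Pe} gives semigroups with linear representations which do compute dilatations, as does our semigroup $\cS$.

Now let $m\geq4$, and let $\rho$ be the Lawrence--Krammer representation of $B_m$. It is faithful and is defined over $\bZ[q^{\pm1},t^{\pm1}]$, which embeds in $\bC$. Koberda \cite[\S8]{Ko} found a four-strand braid for which the estimate given by this representation falls short of the dilatation. Theorem \ref{t:main} shows that no other algebraic formula in the entries of the matrix can succeed, although the matrix determines the braid. The same holds if one uses any finite collection of Burau, Gassner, Jones and Lawrence representations together, on the pure braid group.

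The theorems also apply to automorphisms of free groups.

\begin{cor}
Let $m\geq3$, and let $\rho$ be a finite-dimensional complex representation of a finite index subgroup $H$ of $\Out(F_m)$ or $\Aut(F_m)$. There is an exponentially growing $\psi\in H$ such that no nonzero power of its growth rate lies in the field generated by the eigenvalues of $\rho(\psi)$.
\end{cor}
\begin{proof}
The surface $\Sigma_{1,m-1}$ has fundamental group $F_m$ and complexity $m-1\geq2$. The elements of $H$ which are induced by mapping classes of this surface form a full group. The growth rate of a pseudo-Anosov class is its dilatation \cite[Expos\'e 10]{FLP}. Since $H$ is finitely generated, Theorem \ref{t:galois} applies.
\end{proof}

Two problems are left open. The first concerns the gap between Thurston's examples and full groups.

\begin{quest}
Which nonelementary subgroups of $\Mod(\Sigma)$ have a representation over which their dilatations are algebraic?
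\end{quest}

The second concerns the order of the quantifiers. In Theorem \ref{t:galois} the class $\psi$ depends on $\rho$, whereas McMullen's theorem applies to one class and all finite covers of $\Sigma$ simultaneously.

\begin{quest}
Let $\Sigma$ be closed of large genus. Is there a pseudo-Anosov class $\psi$ such that no nonzero power of $K_\psi$ is an eigenvalue of $\rho(\psi)$, for any finite-dimensional complex representation $\rho$ of $\Mod(\Sigma)$?
\end{quest}

\end{document}
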